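\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mean}[1]{\overline{#1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Prob}{\mathbb{P}}

\title{Ordered spectral statistics and Sinai diffusion\\ with arbitrary L\'evy absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the disordered supersymmetric Hamiltonian that describes Sinai diffusion in the presence of uncorrelated absorbers. The absorption is an arbitrary subordinator, so the density of absorbers may be infinite. We express the law of each eigenvalue, at any energy and length, through one deterministic differential equation. We then obtain an asymptotic equivalent, constant included, for the integrated density of states and for the averaged return probability, without any regularity assumption on the L\'evy measure. The known power law decay turns out to require a finite density, and a pure power also requires a logarithmic moment of the absorption rates. Gamma absorbers give a decay $\exp(-c\ln^{3/2}t)$, and stable absorbers of index $a$ give $\exp(-c\,t^{a/(2-a)})$. The lowest eigenvalues follow Weibull laws at finite density and Gumbel laws at infinite density. For vanishing absorption we find a family of non-Gumbel laws that contains those of Texier.
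\end{abstract}

\section{Introduction}

The smallest members of a large sample of independent variables, once suitably rescaled, follow laws of Gumbel, Fr\'echet or Weibull type \cite{Gum58}. The lowest eigenvalues $E_1\le E_2\le\cdots$ of a random Hamiltonian on $[0,L]$ are not independent, so their limit laws have to be found model by model. Gumbel laws were obtained for several scalar potentials \cite{GreMolSud83,McK94,Tex00}; see also \cite{KotQuo11}. Texier showed that the supersymmetric Hamiltonian with white noise has different laws, with Laplace transforms $\cosh^{-2n}\sqrt q$ \cite{Tex00,Tex12}. These are connected to the extrema of Brownian motion, which were studied rigorously in \cite{NevPit89,BovFag08}.

The same Hamiltonian governs diffusion in a random force field \cite{Sin82,BouComGeoLeD90}. When absorbers with density $\rho$ are added to a force field of strength $g$ and drift $\mu g$, the averaged return probability decays as $t^{-\nu}$, where
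\begin{equation}\label{eq:nu}
\nu=\sqrt{\mu^2+2\rho/g}.
\end{equation}
This was found for dilute and strong absorbers in \cite{TexHag09,LeD09}, and for a solvable distribution of absorption rates in \cite{Tex12}. Grabsch, Texier and Tourigny \cite{GraTexTou14} extended it to any finite $\rho$ by means of a series of Hankel functions. They noted that an infinite L\'evy measure would behave very differently, and left open the spectral density for L\'evy processes beyond the compound Poisson class. Bounds on survival times for a lattice version are proved in \cite{GanPopVac09}.

We answer this question for all non-decreasing L\'evy processes, which are the ones that describe absorption. If $\Lambda$ is the Laplace exponent of the absorption, we prove that the integrated density of states (IDoS) per unit length obeys
\begin{equation}\label{eq:main}
N(E)\underset{E\to0}{\simeq} C\exp\left[-\int_{1/g}^\infty\frac{\D s}{s}\,
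\sqrt{\Big(\mu^2+\frac2g\big[\Lambda(s)-Es\big]\Big)_+}\;\right],
\end{equation}
except in the case $\mu=0$, $\Lambda=0$. Throughout, $\simeq$ means that the ratio tends to one, and $c,C$ are positive constants that may change from line to line. The power law is the case of bounded $\Lambda$.

The method builds on earlier ideas. The reduction to a deterministic equation goes back to Frisch and Lloyd \cite{FriLlo60}. Kotani \cite{Kot76} made it rigorous and analysed it semiclassically for a subordinator without force field. With a force field, the equation appears in Fourier form in \cite{GraTexTou14}. The low energy WKB analysis of power law potentials is due to Yafaev \cite{Yaf82}. Our main technical point is that the structure of a Laplace exponent alone controls all the WKB errors.

Section~\ref{sec:oss} gives the exact eigenvalue distributions and their limit for weak absorption. Section~\ref{sec:broken} establishes (\ref{eq:main}) and classifies the limit laws of the lowest eigenvalues. Section~\ref{sec:sinai} treats the diffusion. The WKB estimates are proved in the appendix.

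\section{Ordered spectral statistics}\label{sec:oss}

\subsection{Model and node counting}

We consider
\begin{equation}\label{eq:H}
H=-\frac{\D^2}{\D x^2}+\phi(x)^2+\phi'(x)+V(x),\qquad V(x)=\sum_i\alpha_i\,\delta(x-x_i).
\end{equation}
Here $\phi=\Phi'$ with $\Phi(x)=\mu g x+\sqrt g\,B(x)$, where $B$ is a Brownian motion and $g>0$. The pairs $(x_i,\alpha_i)$ form an independent Poisson process with intensity $\D x\,m(\D\alpha)$. We only assume that $m$ is a measure on $(0,\infty]$ with $\int\min(1,\alpha)\,m(\D\alpha)<\infty$. A weight $\alpha_i=\infty$ is a perfect absorber, that is, a Dirichlet condition. Thus $V=K'$ for a subordinator $K$ with Laplace exponent
\[
\Lambda(s)=\int(1-e^{-s\alpha})\,m(\D\alpha).
\]
A drift in $K$ would only shift the energy and is omitted. The density $\rho=m((0,\infty])$ may be infinite, in which case $\nu=\infty$.

Writing the wave function as $e^{\Phi}f$, we define $H$ on $[0,L]$ by the quadratic form $\int e^{2\Phi}(f'^2\,\D x+f^2\,\D K)$ in $L^2(e^{2\Phi}\D x)$, with $f(0)=f(L)=0$. Let $\mathcal N(E;L)$ be the number of eigenvalues $E_n\le E$. An overbar denotes the disorder average.

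At energy $E$, the Riccati variable $z=f'/f$ obeys the It\^o equation
\begin{equation}\label{eq:riccati}
\D z=\big[-E-z^2+2g(1-\mu)z\big]\D x-2\sqrt g\,z\,\D B+\D K,\qquad z(0)=+\infty .
\end{equation}
It restarts from $+\infty$ after each perfect absorber and after each explosion to $-\infty$. By Sturm's oscillation theorem \cite{Atk64}, $\mathcal N(E;L)$ is the number of explosions in $(0,L]$. By the strong Markov property, the distances $\ell_1,\ell_2,\dots$ between explosions are independent copies of one variable $\ell$. As in \cite{Tex00}, it follows that
\begin{equation}\label{eq:renewal}
\Prob(E_n\le E)=\Prob(\ell_1+\dots+\ell_n\le L),\qquad
N(E):=\lim_{L\to\infty}\frac{\mean{\mathcal N(E;L)}}{L}=\frac1{\mean{\ell}} .
\end{equation}

Let $h(p)=\mean{e^{-p\ell}}$. Let $N_p$ be the IDoS after perfect absorbers of density $p$ have been added, which replaces $\Lambda$ by $\Lambda+p$. They cut the line into independent pieces of exponential length, so
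\begin{equation}\label{eq:pieces}
N_p(E)=p^2\int_0^\infty\D L\,e^{-pL}\,\mean{\mathcal N(E;L)}=p\sum_{n\ge1}h(p)^n=\frac{p\,h(p)}{1-h(p)} .
\end{equation}
In particular $N_p\to N_0=N$ as $p\downarrow0$, and the convergence is monotone because Dirichlet conditions raise eigenvalues. Relation (\ref{eq:pieces}) was used in \cite{TexHag09,Tex12} to compute an IDoS from ordered statistics. We use it in the opposite direction.

\subsection{Exact distributions}

Define
\[
\Psi(s)=\Lambda(s)+\frac{\mu^2g^2s}{1+2gs},\qquad U_p(s)=\frac{\Psi(s)+p}{s},\qquad U=U_0 .
\]
The function $\Psi$ is itself the Laplace exponent of a subordinator. Its L\'evy measure $\tilde m$ is $m$ plus a density $\mu^2g/2$ of exponential weights with mean $2g$, and has total mass $g\nu^2/2$. We call
\begin{equation}\label{eq:dual}
-\big((1+2gs)\,\varphi'\big)'+U_p(s)\,\varphi=E\,\varphi,\qquad s>0,
\end{equation}
the dual equation. Since $sU_p(s)$ is bounded near $0$, the usual Volterra iteration gives a unique solution $\varphi_p(s;E)$ with $\varphi_p(0)=0$ and $\varphi_p'(0)=1$, continuous in $(p,E)$. It also shows that every solution is bounded near $0$, with derivative $O(|\ln s|)$.

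\begin{theorem}\label{th:exact}
For $E>0$ and $p\ge0$, the limit
\[
A_p(E)=\lim_{s\to\infty}\sqrt{\frac{1+2gs}{E}}\,\Big[E\,\varphi_p(s;E)^2+(1+2gs)\,\varphi_p'(s;E)^2\Big]
\]
exists, is positive and is continuous in $E$, and $N_p(E)=1/[\pi A_p(E)]$. Consequently, for $p>0$ and $n\ge1$,
\begin{equation}\label{eq:exact}
\int_0^\infty\D L\;p\,e^{-pL}\,\Prob(E_n\le E)=h(p)^n=\frac1{\big[1+\pi p\,A_p(E)\big]^{n}} .
\end{equation}
\end{theorem}

The law of each $E_n$ therefore depends on $\mu$ and $m$ only through $\Psi$. A drift can always be traded for exponential absorbers of mean weight $2g$, which extends the solvable case of \cite{Tex12,GraTexTou14}.

\begin{proof}
In all proofs we choose the unit of length so that $g=1$. By (\ref{eq:renewal}) and (\ref{eq:pieces}), it is enough to prove the statements about $A_p$ and $N_p$. We may assume $m(\{\infty\})=0$, since such an atom can be included in $p$. We first take $p>0$.

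\emph{Step 1: the averaged resolvent.} Let $E=-\lambda<0$, so that $z>0$. The Green function at the origin is $G=1/(z_++z_-)$. Here $z_\pm$ are independent, and are distributed as the solution of (\ref{eq:riccati}) with drift parameter $\pm\mu$, evaluated at an independent exponential distance of rate $p$. Put $u_\pm(s)=\mean{e^{-sz_\pm}}$.

Apply It\^o's formula to $e^{-sz(x)}$, which vanishes at $x=0$. All the terms are bounded, since $z^je^{-sz}$ is bounded on $z>0$. Averaging and integrating against $pe^{-px}\D x$ gives
\[
p\,u_\pm=s\big[(1+2s)u_\pm''+2(1\mp\mu)u_\pm'-\lambda u_\pm\big]-\Lambda(s)\,u_\pm .
\]
Hence both functions $(1+2s)^{\mp\mu/2}u_\pm$ solve (\ref{eq:dual}) with $E=-\lambda$. They equal $1$ at $s=0$ and grow at most polynomially. Up to a factor, (\ref{eq:dual}) has a single solution that decays exponentially in $\sqrt s$, and the others grow exponentially in $\sqrt s$. So both functions equal the decaying solution $v_{-\lambda}$ with $v_{-\lambda}(0)=1$, and
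\[
\mean G=\int_0^\infty u_+u_-\,\D s=\|v_{-\lambda}\|^2,
\]
where the norm is that of $L^2(\D s)$. On the other hand, by stationarity and the first equality in (\ref{eq:pieces}),
\[
\mean G=p^2\int_0^\infty\D L\,e^{-pL}\;\mean{\sum_n\frac1{E_n+\lambda}}=\int_0^\infty\frac{N_p(E)\,\D E}{(E+\lambda)^2}.
\]

\emph{Step 2: complex energies.} Let $T\ge0$ be the Friedrichs realisation of the left side of (\ref{eq:dual}). Functions in its domain vanish at $0$. For $\zeta\notin[0,\infty)$, the function $v_\zeta=(T+1)(T-\zeta)^{-1}v_{-1}$ is thus the square integrable solution at energy $\zeta$ with $v_\zeta(0)=1$. By the spectral theorem, $\|v_\zeta\|^2=\int|E-\zeta|^{-2}\sigma(\D E)$ for a measure $\sigma$ on $[0,\infty)$. Step 1 and uniqueness of the Stieltjes transform give $\sigma(\D E)=N_p(E)\D E$. Therefore
\begin{equation}\label{eq:poissonkernel}
\lim_{\varepsilon\downarrow0}\varepsilon\,\|v_{E+\I\varepsilon}\|^2=\frac\pi2\big[N_p(E+)+N_p(E-)\big].
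\end{equation}

\emph{Step 3: the boundary value.} With $r=\sqrt{1+2s}$ and $y=\sqrt r\,v_\zeta$, we have $\|v_\zeta\|^2=\int_1^\infty|y|^2\D r$ and
\[
y''=k^2y,\qquad k^2=U_p-\frac1{4r^2}-\zeta,\qquad \operatorname{Re}k>0 ,
\]
where primes now refer to $r$. Take $\zeta=E+\I\varepsilon$, with $E$ in a compact subset of $(0,\infty)$. As $U_p$ decreases to zero, the size and the variation of $U_p-1/(4r^2)$ on $[R,\infty)$ are at most some $\delta_R\to0$, uniformly for $p\le1$.

For any solution, the substitution $y'/y=-k(1-\omega)/(1+\omega)$ gives
\[
\omega'=2k\omega+\frac{k'}{2k}(1-\omega^2).
\]
Integrate backwards from $\omega(R')=0$. Because $\operatorname{Re}k>0$, we get $|\omega(r)|\le\int_r^\infty|k'/k|$ for large $r\le R'$. Letting $R'\to\infty$ along a subsequence produces a solution with $y'/y\to-\sqrt{-\zeta}$. It is square integrable, hence proportional to $y$. So
\[
\mathcal M:=y'(R)/y(R)=\I\sqrt E+O(\delta_R+\varepsilon).
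\]

Let $\tilde\varphi=\sqrt r\,\varphi_p$. The Wronskian $y\tilde\varphi'-y'\tilde\varphi$ equals $1$, so Green's identity gives
\[
\varepsilon\int_R^\infty|y|^2\D r=|y(R)|^2\operatorname{Im}\mathcal M=\frac{\operatorname{Im}\mathcal M}{|\tilde\varphi'(R)-\mathcal M\tilde\varphi(R)|^2}.
\]
As $\varepsilon\to0$, the values $y(R)$ and $y'(R)$ stay bounded, so $\varepsilon\int_1^R|y|^2\D r\to0$. With (\ref{eq:poissonkernel}) we obtain
\[
\frac\pi2\big[N_p(E+)+N_p(E-)\big]=\frac{\sqrt E\,[1+O(\delta_R)]}{\tilde\varphi'(R)^2+E\,\tilde\varphi(R)^2}.
\]
The left side is thus positive, and is a locally uniform limit of continuous functions. Hence $N_p$ is continuous and the left side equals $\pi N_p(E)$. The error is uniform for $p\le1$, so the relation extends to $p=0$. Letting $R\to\infty$ and returning to the variable $s$ finishes the proof.
\end{proof}

\subsection{Nearly supersymmetric case}

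Put $\Theta=\frac12\ln(g^2/E)$ and $N_{\rm s}=g/(2\Theta^2)$. The latter is the leading term of the IDoS without drift or absorbers \cite{BouComGeoLeD90}. Level correlations survive when the drift and the absorption are weak on this scale.

\begin{theorem}\label{th:cross}
Let $\mu$ and $m$ depend on $E$. Suppose that, as $E\to0$, the ratio $\Psi(g/E)/N_{\rm s}$ stays bounded and
\[
\Psi(e^{2\Theta t}/g)/N_{\rm s}\to\rho_*(t)\qquad\text{for almost every }t\in(0,1).
\]
Let $\eta_q$ solve $\eta_q''=[q+\rho_*(t)]\,\eta_q$ with $\eta_q(0)=0$ and $\eta_q'(0)=1$. Then $N_{\rm s}(\ell_1+\dots+\ell_n)$ converges in distribution to the law $\varpi_n$ given by
\begin{equation}\label{eq:cross}
\int_0^\infty e^{-q\xi}\,\varpi_n(\D\xi)=\frac1{\big[1+q\,\eta_q(1)^2\big]^n}.
\end{equation}
Hence $\Prob(E_n\le E)\to\varpi_n([0,\xi])$ if $LN_{\rm s}$ tends to a continuity point $\xi$ of $\varpi_n$.
\end{theorem}

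The proof is in \S\ref{app:cross}. For $\rho_*=0$, the right side of (\ref{eq:cross}) is $\cosh^{-2n}\sqrt q$, as found in \cite{Tex00,Tex12}. For constant $\rho_*$ and $n=1$, it agrees with the renormalisation group result of \cite{LeD09} for a drift. Weights spread over many decades give non-constant $\rho_*$ and new laws. For instance, $\Lambda(s)=c\ln(1+\alpha_0s)$ with $\mu=0$ and $4c\Theta^3/g\to\varkappa$ gives $\rho_*(t)=\varkappa t$, and $\eta_q$ is then a combination of Airy functions.

\section{Supersymmetry broken by arbitrary absorbers}\label{sec:broken}

From now on $\mu$ and $m$ are fixed and not both zero, so that $0<\nu\le\infty$.

\subsection{Low energy density of states}

The potential $U_p$ decreases to zero, so at low energy the dual equation describes tunnelling through a long barrier. The action of this barrier is
\[
S_p(E)=2\int_0^\infty\D s\,\sqrt{\frac{(U_p(s)-E)_+}{1+2gs}},\qquad S=S_0 .
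\]

\begin{theorem}\label{th:idos}
The zero energy limit
\[
D=\lim_{s\to\infty}\big[(1+2gs)U(s)\big]^{1/4}\varphi_0(s;0)\,
\exp\left[-\int_0^s\D s'\sqrt{\frac{U(s')}{1+2gs'}}\;\right]
\]
exists in $(0,\infty)$, and
\begin{equation}\label{eq:idos}
N(E)\underset{E\to0}{\simeq}\frac{c_\nu}{4\pi D^2}\,e^{-S(E)},\qquad
c_\nu=\frac{2\pi\,\nu^{2\nu+1}e^{-2\nu}}{\Gamma(\nu+1)^2},\qquad c_\infty=1 .
\end{equation}
If $p=p(E)\to0$, the same formula holds for $N_p$, with $S_p$ in place of $S$ and with the same constant.
\end{theorem}

The proof is in \S\ref{app:idos}. As a check, take $g=1$ and $\Psi=\nu^2s/(1+2s)$. Then $D^2=1/(4\nu)$ and $S=\nu\ln(4\nu^2/E)-2\nu+o(1)$. This gives $N\simeq2\,\Gamma(\nu)^{-2}(E/4)^\nu$, the value known for the solvable case \cite{Tex12}.

To deduce (\ref{eq:main}), write
\[
S(E)=\int_0^\infty\frac{\D s}{\sqrt{s\,(s+1/(2g))}}\,
\sqrt{\Big(\mu^2+\frac2g[\Lambda(s)-Es]-\frac{\mu^2}{1+2gs}\Big)_+}.
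\]
The part $s<1/g$ has a finite limit as $E\to0$. For $s>1/g$, the integrand differs from that of (\ref{eq:main}) by $O(s^{-3/2})$, uniformly in $E$. Here we used $\Lambda(s)=O(s)$ and $|\sqrt{x_+}-\sqrt{y_+}|\le\sqrt{|x-y|}$. By dominated convergence, the difference of the two integrals converges, which proves (\ref{eq:main}).

Formula (\ref{eq:main}) involves the running exponent $\nu(s)=\sqrt{\mu^2+2\Lambda(s)/g}$, which increases to $\nu$. When $\rho<\infty$ it simplifies to
\begin{equation}\label{eq:finite}
N(E)\simeq C\exp\left[-\int_{1/g}^{g/E}\nu(s)\,\frac{\D s}{s}\right].
\end{equation}
Indeed, in the variable $x=Es$, the difference between the two integrands (against $\D x/x$) is bounded, is $O(x)$ near $0$, vanishes for large $x$ and converges pointwise. In particular, $N$ varies regularly with index $\nu$.

When $\rho=\infty$, restricting the integral in (\ref{eq:main}) to $s<g/E$ shows that $N(E)$ vanishes faster than any power of $E$.

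\subsection{Spectrum unfolding and limit laws}

Choose $E_*$ with $LN(E_*)=1$, and let $\tau(E)=-S'(E)$.

\begin{theorem}\label{th:poisson}
As $L\to\infty$, the unfolded levels $LN(E_n)$ converge jointly in distribution to the points $\xi_1<\xi_2<\cdots$ of a Poisson process of unit intensity on $(0,\infty)$. Moreover:
\begin{enumerate}
\item[(i)] if $\rho<\infty$, then $E_n/E_*$ converges to $\xi_n^{1/\nu}$, which has the generalised Weibull density $\nu y^{n\nu-1}e^{-y^\nu}/(n-1)!$;
\item[(ii)] if $\rho=\infty$, then $\tau(E_*)(E_n-E_*)$ converges to $\ln\xi_n$, which has the generalised Gumbel density $e^{ny-e^y}/(n-1)!$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $p=qN(E)$ with $q>0$ fixed, and let $E\to0$. Lemma~\ref{lem:action} of the appendix gives $0\le S_p-S\le C\sqrt p\,(1+S)$. This tends to zero, because $p=O(e^{-S})$ and $S\to\infty$. Theorem~\ref{th:idos} then gives $N_p\simeq N$, and (\ref{eq:pieces}) gives $h(qN)\to1/(1+q)$. So $N\ell$ converges to an exponential variable. By (\ref{eq:renewal}), $\mathcal N(E;L)$ converges to a Poisson variable of mean $\xi$ whenever $E\to0$ and $LN(E)\to\xi$.

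For the joint law, cut $[0,L]$ into $M$ equal blocks by Dirichlet conditions. This can only lower the number of levels below a given unfolded level $\xi$. Both the original number and the sum of the $M$ independent block numbers converge to a Poisson variable of mean $\xi$. Being ordered and integer valued, they coincide with probability tending to one.

A block has two or more levels below $\xi$ with probability $O(M^{-2})+o(1)$. It therefore has exactly one level below $\xi$, lying in a given $(\xi',\xi'']\subset(0,\xi]$, with probability $(\xi''-\xi')/M+O(M^{-2})+o(1)$. Let $L\to\infty$ and then $M\to\infty$. The numbers of levels in disjoint intervals converge to independent Poisson variables.

Finally, (i) follows from $N(yE)/N(E)\to y^\nu$. Statement (ii) follows from $N(E+y/\tau(E))/N(E)\to e^y$, which is a consequence of Theorem~\ref{th:idos} and Lemma~\ref{lem:action}.
\end{proof}

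\section{Sinai diffusion with arbitrarily concentrated absorbers}\label{sec:sinai}

The density of a particle that diffuses in the force field and is absorbed at rate $V$ obeys
\[
\partial_tP=\partial_x(\partial_x-2\phi)P-VP .
\]
Conjugation by $e^{\Phi}$ turns this into $\partial_t\psi=-H\psi$ and does not change the diagonal of the kernel. On the line, the kernel is the increasing limit of the Dirichlet kernels. We write $\mathcal P(t)=\mean{P(x,t|x,0)}$.

\begin{theorem}\label{th:return}
As $t\to\infty$,
\begin{equation}\label{eq:return}
\mathcal P(t)\simeq\frac{c_\nu}{4\pi D^2}\;t\int_0^\infty\D E\;e^{-Et-S(E)} .
\end{equation}
If $\rho=\infty$, then $\mathcal P$ decays faster than any power. If $\rho<\infty$, then $\mathcal P(t)\simeq\Gamma(1+\nu)N(1/t)$, and $t^\nu\mathcal P(t)$ has a finite positive limit if and only if
\begin{equation}\label{eq:logmoment}
\int_{(0,g)}\ln(g/\alpha)\,m(\D\alpha)<\infty .
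\end{equation}
Otherwise $t^\nu\mathcal P(t)\to\infty$.
\end{theorem}

\begin{proof}
Add perfect absorbers of density $p$. Averaging the trace of $e^{-tH}$ over the pieces, as for the resolvent, gives the return probability $t\int e^{-Et}N_p(E)\,\D E$. Monotone convergence as $p\downarrow0$ yields
\[
\mathcal P(t)=t\int_0^\infty e^{-Et}N(E)\,\D E .
\]
Absorbers raise the eigenvalues, so $N$ is at most the IDoS without absorbers, which is $O(\sqrt E)$ at high energy \cite{BouComGeoLeD90}. For any $\delta>0$, the energies $E>\delta$ therefore contribute $O(e^{-\delta t})$. This is negligible against the lower bound $\mathcal P(t)\ge e^{-\delta t/2}N(\delta/2)$. The same applies to the right side of (\ref{eq:return}), so (\ref{eq:return}) follows from (\ref{eq:idos}).

The claim for $\rho=\infty$ follows from the faster than power decay of $N$. For $\rho<\infty$, Karamata's theorem \cite{BinGolTeu87} gives $\mathcal P(t)\simeq\Gamma(1+\nu)N(1/t)$. By (\ref{eq:finite}), $t^\nu\mathcal P(t)$ is then equivalent to a constant times $\exp\int_{1/g}^{gt}[\nu-\nu(s)]\,\D s/s$. Now $\nu-\nu(s)$ is comparable to $\rho-\Lambda(s)=\int e^{-s\alpha}m(\D\alpha)$. Also $\int_{1/g}^\infty e^{-s\alpha}\D s/s\simeq\ln(g/\alpha)$ as $\alpha\to0$. Fubini's theorem gives the criterion (\ref{eq:logmoment}).
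\end{proof}

We give three examples. The drift $\mu$ is arbitrary in each of them.

\paragraph{Logarithmic corrections.}
Let $\rho<\infty$ and $m((0,\alpha))=c/\ln(g/\alpha)$ for small $\alpha$. Then $\rho-\Lambda(s)=c/\ln(gs)+O(\ln^{-2}(gs))$, and (\ref{eq:finite}) gives
\[
\mathcal P(t)\simeq C\,t^{-\nu}(\ln t)^{c/(g\nu)} .
\]

\paragraph{Gamma absorbers.}
Let $m(\D\alpha)=c\,e^{-\alpha/\alpha_0}\D\alpha/\alpha$, so that $\Lambda(s)=c\ln(1+\alpha_0s)$. The radicand in (\ref{eq:main}) vanishes at $\ln s\simeq|\ln E|$. Dropping the term $Es$ gives an upper bound on the integral, and restricting it to $s<g/E$ gives a matching lower bound. Hence $\ln N(E)\simeq-\frac23\sqrt{2c/g}\,|\ln E|^{3/2}$. For any $E>0$ we have
\[
e^{-1}N(1/t)\le\mathcal P(t)\le N(E)+e^{-Et/2}\,\mathcal P(t/2).
\]
Choosing $Et=\ln^2(g^2t)$, we obtain
\[
\ln\mathcal P(t)\simeq-\frac23\sqrt{\frac{2c}{g}}\;\ln^{3/2}t .
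\]

\paragraph{Stable absorbers.}
Let $\Lambda(s)=cs^a$ with $0<a<1$, and put $s_*=(c/E)^{1/(1-a)}$. Removing $\mu^2$ from (\ref{eq:main}) changes the integral by a convergent amount. Indeed, the change in the square root is $O(s^{-a/2})$ for $s<s_*/2$. Beyond that point it is bounded, vanishes for $s>2s_*$ when $E$ is small, and tends to zero at fixed $s/s_*\ne1$. Moving the lower limit to $0$ also changes the integral by a convergent amount. What remains is a beta integral, and
\[
N(E)\simeq C\,e^{-\kappa E^{-\gamma}},\qquad \gamma=\frac a{2(1-a)},\qquad
\kappa=\sqrt{\frac2g}\;\frac{c^{\gamma+1/2}}{1-a}\;\frac{\Gamma(\gamma)\,\Gamma(3/2)}{\Gamma(\gamma+3/2)} .
\]
Laplace's method at the point $E=(\kappa\gamma/t)^{1/(1+\gamma)}$ gives
\begin{equation}\label{eq:stable}
\mathcal P(t)\simeq C\,t^{\frac a{2(2-a)}}\exp\left[-\Big(1+\frac1\gamma\Big)(\kappa\gamma)^{\frac1{1+\gamma}}\;t^{\frac a{2-a}}\right].
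\end{equation}
The drift affects only the prefactor $C$. For $a=1/2$, the decay is $t^{1/6}\exp[-3(\pi^2c^2t/2g)^{1/3}]$. This is the Lifshits law of a free particle among perfect absorbers of density $c\sqrt{2/g}$, recalled in \cite{TexHag09}.

\section{Concluding remarks}

The exponent (\ref{eq:nu}) is the limiting value of the running exponent $\nu(s)$. Roughly speaking, $\Lambda(s)$ is the density of absorbers with weight above $1/s$, and weaker absorbers come into play as the energy decreases. A finite density gives a regularly varying return probability and Weibull statistics. An infinite density gives a faster decay and Gumbel statistics, and every stretching exponent in $(0,1)$ occurs in (\ref{eq:stable}). Within this class of Hamiltonians, fixed parameters give non-Poissonian lowest levels only in the case of \cite{Tex00}, without drift or absorbers.

The proofs use the positivity of the weights and the Gaussian nature of the force field. We have not treated potentials with negative jumps, or force fields with jumps. The constant $D$ is defined by a zero energy problem, which we do not solve in closed form in general.

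\appendix
\section{Low energy analysis of the dual equation}

We set $g=1$ and $\theta=\frac12\ln(1+2s)$, and a dot denotes $\D/\D\theta$. Equation (\ref{eq:dual}) for $\varphi=\varphi_p$ becomes
\[
\ddot\varphi=Q\varphi,\qquad Q=e^{2\theta}(U_p-E)=(2+1/s)\,F(s),\qquad F(s)=\Psi(s)+p-Es,
\]
with $\varphi(0)=0$ and $\dot\varphi(0)=1$. Put $k=|Q|^{1/2}$ and $I=k\varphi^2+\dot\varphi^2/k$. For $E>0$ we have $A_p=\lim_{\theta\to\infty}I$.

\subsection{Two WKB bounds}

\begin{lemma}\label{lem:barrier}
Suppose that $Q,\varphi,\dot\varphi>0$ on $[\theta_1,\theta_2]$. Write $\varphi=Zk^{-1/2}(1+\omega)$ and $\dot\varphi=Zk^{1/2}(1-\omega)$, so that $Z>0$ and $|\omega|<1$. Let $\mathcal J_-=\int_{\theta_1}^{\theta_2}\dot Q^2Q^{-5/2}\D\theta$. Then both
\[
\omega(\theta_2)^2+2\int_{\theta_1}^{\theta_2}k\omega^2\,\D\theta
\qquad\text{and}\qquad
\left|\ln\frac{Z(\theta_2)}{Z(\theta_1)}-\int_{\theta_1}^{\theta_2}k\,\D\theta\right|
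\]
are at most $\omega(\theta_1)^2+\mathcal J_-$.
\end{lemma}

\begin{proof}
With $j=\dot Q/(4Q)$, one finds $\dot Z/Z=k+j\omega$ and $\dot\omega=-2k\omega+j(1-\omega^2)$. Since $|j\omega|\le k\omega^2+j^2/(4k)$, the derivative of $\omega^2$ is at most $-2k\omega^2+j^2/(2k)$. Integration gives the first bound. The second follows from the first and the same inequality for $|j\omega|$.
\end{proof}

\begin{lemma}\label{lem:osc}
Suppose that $Q<0$ on $[\theta_2,\infty)$ and $\dot Q|Q|^{-3/2}\to0$. If
\[
\mathcal J_+=\int_{\theta_2}^\infty\big(|\ddot Q|\,|Q|^{-3/2}+\dot Q^2|Q|^{-5/2}\big)\D\theta\le1,
\]
then $|\ln(A_p/I(\theta_2))|\le C\mathcal J_+$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $j=\dot k/k^2$. Both $|j|$ and $\int|\dot j|$ are at most $\mathcal J_+$. The derivative of $I+j\varphi\dot\varphi$ is $\dot j\,\varphi\dot\varphi$, and $|\varphi\dot\varphi|\le I/2$. It remains to integrate the logarithmic derivative of $I+j\varphi\dot\varphi$.
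\end{proof}

\subsection{Bounds valid for every L\'evy measure}

Assume $\Psi+p\ne0$ and define
\[
\beta(s)=-s^2\,\frac{\D U_p}{\D s}=p+\int\big[1-(1+s\alpha)e^{-s\alpha}\big]\,\tilde m(\D\alpha).
\]
This function is positive and non-decreasing, and tends to $p+\nu^2/2$. The inequality $1-(1+x)e^{-x}\ge x^2e^{-x}/2$ gives $0\le s\beta'\le2\beta$. Set
\[
w=-\dot U_p=(1+2s)\beta/s^2,\qquad b=e^{2\theta}w=(2+1/s)^2\beta .
\]
Then $\dot w/w=2+(2+1/s)(s\beta'/\beta-2)$. For $s\ge1$ it follows that
\begin{equation}\label{eq:w}
4\beta\le b\le9\beta,\qquad w\le3U_p,\qquad|\dot w|\le4w .
\end{equation}
Since $\dot Q=2Q-b$, we also have, for $s\ge1$,
\begin{equation}\label{eq:dQ}
|\dot Q|+|\ddot Q|\le C(|Q|+b).
\end{equation}
The constants in (\ref{eq:w}) and (\ref{eq:dQ}) are absolute.

Now fix $\Psi\ne0$ and let $0\le p\le1$. For small $E$ there is a unique turning point $\theta_E$, where $U_p=E$, and $\theta_E\to\infty$ uniformly in $p$. We write $s_E,w_E,b_E$ for the values at this point. Note that $b_E\ge c$ always, and that $b_E\to\infty$ if $\nu=\infty$. Also $S_p=2\int_0^{\theta_E}k\,\D\theta$.

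Put $d=\min(1,|\theta-\theta_E|)$. Integrating $w$ between $\theta$ and $\theta_E$ and using (\ref{eq:w}) gives $|U_p-E|\ge c\,w\,d$. Hence, for $s\ge1$,
\begin{equation}\label{eq:Qlower}
|Q|\ge c\,b\,d,\qquad|\dot Q|+|\ddot Q|\le C|Q|/d .
\end{equation}

\subsection{Proof of Theorem \ref{th:idos}}\label{app:idos}

\emph{Zero energy.} For $E=p=0$ and $s\ge1$, we have $Q\ge2\Psi(1)$, and $|\dot Q|\le5Q$ by (\ref{eq:w}). So $\dot Q^2Q^{-5/2}\le C|\D Q^{-1/2}/\D\theta|$. The function $Q^{-1/2}=(2+1/s)^{-1/2}\Psi^{-1/2}$ is a product of bounded monotone functions, so $\mathcal J_-$ is finite on $s\ge1$.

Lemma~\ref{lem:barrier} now gives $\int^\infty k\omega^2<\infty$, hence $\liminf\omega^2=0$. Applying the lemma again from large values of $\theta_1$ shows that $\omega\to0$ and that $Z\exp(-\int_0^\theta k)$ has a finite positive limit. This limit is $D$.

\emph{Errors away from the turning point.} Let $E\to0$ and $p=p(E)\to0$. Fix large numbers $\theta_1$ and $M$, and let $s_1$ correspond to $\theta_1$. Put
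\[
\theta_\pm=\theta_E\pm M\delta_E,\qquad
\delta_E=\begin{cases}b_E^{-1/3}&\text{if }\nu=\infty,\\ 1&\text{if }\nu<\infty.\end{cases}
\]
We write $\epsilon$ for any quantity such that $\limsup_{E\to0}|\epsilon|$ tends to zero as $\theta_1,M\to\infty$. We claim that $\mathcal J_-=\epsilon$ on $[\theta_1,\theta_-]$ and $\mathcal J_+=\epsilon$ on $[\theta_+,\infty)$. There are three regions.

(a) For $\theta\ge\theta_E+1$, the monotonicity of $U_p$ gives $|Q|\ge c\,b_Ee^{2(\theta-\theta_E)}$. By (\ref{eq:Qlower}), the integrand is at most $C|Q|^{-1/2}$. The contribution is $O(b_E^{-1/2})$ if $\nu=\infty$, and $O(e^{-M})$ if $\nu<\infty$.

(b) The region $M\delta_E\le|\theta-\theta_E|\le1$ occurs only if $\nu=\infty$. There $b$ is comparable to $b_E$, and the integrands are at most $Cb_E^{-1/2}d^{-5/2}$. The contribution is $O(M^{-3/2})$.

(c) For $\theta_1\le\theta\le\min(\theta_-,\theta_E-1)$, the integrand is at most $C|\D Q^{-1/2}/\D\theta|$ by (\ref{eq:Qlower}). Since $F$ is concave in $s$, the function $F^{-1/2}$ has at most two monotone pieces. The contribution is therefore at most
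\[
C\big[(\min F)^{-1/2}-(\max F)^{-1/2}\big]+C\,s_1^{-1}(\min F)^{-1/2},
\]
with the extrema taken over this region. If $\nu=\infty$, then $\min F\ge c\,\beta(s_1)$ by (\ref{eq:Qlower}), and $\beta(s_1)\to\infty$ with $\theta_1$. If $\nu<\infty$, then $Es_E=\Psi(s_E)+p$ is bounded, so
\[
\Psi(s_1)-Ce^{-2M}\le F\le p+\nu^2/2 ,
\]
and $\Psi(s_1)\to\nu^2/2$ as $\theta_1\to\infty$. In both cases the contribution is $\epsilon$, which proves the claim.

At fixed $\theta_1$, the quantities $Z(\theta_1)$, $\omega(\theta_1)$ and $\int_0^{\theta_1}k$ converge to their values at $E=p=0$. The two lemmas therefore give
\begin{equation}\label{eq:outer}
Z(\theta_-)=D\exp\Big(\int_0^{\theta_-}k\,\D\theta+\epsilon\Big),\qquad \omega(\theta_-)=\epsilon,\qquad A_p=I(\theta_+)\,e^{\epsilon}.
\end{equation}

\emph{The turning point.} Put $X=(\theta-\theta_E)/\delta_E$ and $\hat\varphi=\varphi/[Z(\theta_-)\delta_E^{1/2}]$. Uniformly on $|X|\le M$,
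\[
\delta_E^2\,Q\to-X\quad(\nu=\infty),\qquad\qquad Q\to\nu^2(1-e^{2X})\quad(\nu<\infty).
\]
The first limit follows from $|\dot w|\le4w$ and $\delta_E\to0$. The second follows from $(2+1/s)(\Psi+p)\to\nu^2$. At fixed $M$, continuous dependence on the coefficients lets us replace $\hat\varphi$, up to $o(1)$, by the solution of the limit equation with the same data at $X=-M$. We expand this solution using Wronskians and the standard asymptotics of Airy and Bessel functions \cite{Olv74}.

If $\nu=\infty$, it is $c_1\mathrm{Ai}(-X)+c_2\mathrm{Bi}(-X)$, with
\[
c_1=2\sqrt\pi\,e^{\frac23M^{3/2}+\epsilon},\qquad c_2/c_1=\epsilon .
\]
Then $I(\theta_+)=Z(\theta_-)^2c_1^2e^\epsilon/\pi$, while $\int_{\theta_-}^{\theta_E}k=\frac23M^{3/2}+\epsilon$.

If $\nu<\infty$, it is $c_1J_\nu(\nu e^X)+c_2Y_\nu(\nu e^X)$, with
\[
c_1=\nu^{-1/2}\,\Gamma(\nu+1)\,(2/\nu)^\nu e^{\nu M+\epsilon},\qquad c_2/c_1=\epsilon .
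\]
Then $I(\theta_+)=2Z(\theta_-)^2c_1^2e^\epsilon/\pi$, while $\int_{\theta_-}^{\theta_E}k=\nu(M+\ln2-1)+\epsilon$.

In both cases,
\[
I(\theta_+)=\frac4{c_\nu}\,Z(\theta_-)^2\exp\Big(2\int_{\theta_-}^{\theta_E}k\,\D\theta+\epsilon\Big).
\]
With (\ref{eq:outer}), this gives $A_p=4D^2c_\nu^{-1}e^{S_p+\epsilon}$. Neither $A_p$ nor $S_p$ depends on $\theta_1$ or $M$, so the error tends to zero with $E$. Theorem~\ref{th:exact} completes the proof. \qed

\subsection{Two properties of the action}

\begin{lemma}\label{lem:action}
We have $S(E)\to\infty$ as $E\to0$, and $0\le S_p-S\le C\sqrt p\,(1+S)$ for small $p$ and $E$. If $\nu=\infty$, then $S(E+y/\tau(E))-S(E)\to-y$ for every real $y$ as $E\to0$.
\end{lemma}

\begin{proof}
By (\ref{eq:Qlower}), $S_p\ge c\,\theta_E-C$, which gives the first claim. Adding $p$ increases $\sqrt{Q_+}$ by at most $\sqrt{p(2+1/s)}$. So $S_p-S\le C\sqrt p\,(1+\theta_E)\le C\sqrt p\,(1+S_p)$, and the second claim follows for small $p$.

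Now let $p=0$ and $\nu=\infty$. We have
\[
\tau(E)=\int_0^{\theta_E}\frac{e^\theta\,\D\theta}{\sqrt{U-E}}\ge c\,e^{\theta_E}w_E^{-1/2},
\]
where the bound comes from the interval $[\theta_E-1,\theta_E]$. Thus $1/\tau(E)\le Cw_Eb_E^{-1/2}=o(w_E)$. It is therefore enough to show that $\tau(E')\simeq\tau(E)$ whenever $E'-E=o(w_E)$.

For such $E'$, (\ref{eq:w}) gives $\theta_{E'}=\theta_E+o(1)$. Fix $0<\delta<1$. For $\theta\le\theta_E-\delta$ we have $U-E\ge c\,\delta w_E$, so the ratio of the two integrands tends to one uniformly. The remaining part of each integral is at most $C\sqrt\delta\,e^{\theta_E}w_E^{-1/2}\le C\sqrt\delta\,\tau(E)$. Let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cross}}\label{app:cross}

Take $p=qN_{\rm s}=q/(2\Theta^2)$ with $q>0$. Put $x=e^{\theta-\Theta}$ and, in this subsection, $\theta_\pm=\Theta\pm\ln\Theta$. Then $Q=Q_0-x^2$, where $Q_0=(2+1/s)(\Psi+p)$. The hypothesis, together with the monotonicity and concavity of $\Psi$, gives
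\begin{equation}\label{eq:small}
\Psi+p\le C\,\Theta^{-2}\max(1,x^2).
\end{equation}

On $[0,\theta_-]$, the function $\eta(t)=\varphi(\Theta t)/\Theta$ solves $\eta''=\Theta^2Q(\Theta t)\,\eta$, with $\eta(0)=0$ and $\eta'(0)=1$. We have
\[
\int_0^{\theta_-/\Theta}t\,\big|\Theta^2Q(\Theta t)-q-\rho_*(t)\big|\,\D t\to0 .
\]
Indeed, $2\Theta^2(\Psi+p)$ is bounded on this range. It converges almost everywhere to $q+\rho_*$, because $\Psi$ is monotone. The term $(\Psi+p)/s$ contributes $O(\Theta^{-2})$, and the term $x^2$ contributes $O(\Theta^{-1})$. Gronwall's inequality, applied to $\eta(t)/t$ in the Volterra equation, gives
\[
\varphi(\theta_-)=\Theta\,[\eta_q(1)+o(1)],\qquad\dot\varphi(\theta_-)=O(1).
\]

On $[\theta_-,\theta_+]$, use variation of constants to write $\varphi=c_1J_0(x)+c_2Y_0(x)$. At $\theta_-$, the small argument expansions give $c_1\simeq\Theta\,\eta_q(1)$ and $c_2=O(1)$. The relative change of $(c_1,c_2)$ across the interval is controlled by
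\[
\int_{\theta_-}^{\theta_+}Q_0\,\big(J_0^2+Y_0^2\big)\,\D\theta=O(\Theta^{-2}\ln^3\Theta+\Theta^{-1}),
\]
where we used (\ref{eq:small}). Hence $I(\theta_+)\simeq\frac2\pi\Theta^2\eta_q(1)^2$.

Beyond $\theta_+$, (\ref{eq:small}) shows that $|Q|\simeq x^2$, and (\ref{eq:w}) gives $b\le3Q_0\le C|Q|$. By (\ref{eq:dQ}), $\mathcal J_+=O(1/\Theta)$, so Lemma~\ref{lem:osc} gives $A_p\simeq I(\theta_+)$. Therefore $\pi pA_p\to q\,\eta_q(1)^2$.

By (\ref{eq:exact}), $h(qN_{\rm s})^n$ converges to the right side of (\ref{eq:cross}), which tends to $1$ as $q\to0$. The continuity theorem for Laplace transforms and (\ref{eq:renewal}) finish the proof. \qed

\begin{thebibliography}{99}
\bibitem{Gum58} E.~J. Gumbel, \emph{Statistics of Extremes}, Columbia University Press (1958).
\bibitem{GreMolSud83} L.~N. Grenkova, S.~A. Mol\v{c}anov and J.~N. Sudarev, Commun. Math. Phys. \textbf{90}, 101 (1983).
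\bibitem{McK94} H.~P. McKean, J. Stat. Phys. \textbf{74}, 1227 (1994).
\bibitem{Tex00} C. Texier, J. Phys. A \textbf{33}, 6095 (2000).
\bibitem{KotQuo11} S. Kotani and P. Van Quoc, Osaka J. Math. \textbf{48}, 69 (2011).
\bibitem{Tex12} C. Texier, \emph{Ordered spectral statistics in 1D disordered supersymmetric quantum mechanics and Sinai diffusion with dilute absorbers}, arXiv:1205.0151 (2012).
\bibitem{NevPit89} J. Neveu and J. Pitman, in \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. \textbf{1372}, 239 (1989).
\bibitem{BovFag08} A. Bovier and A. Faggionato, Ann. Probab. \textbf{36}, 198 (2008).
\bibitem{Sin82} Ya.~G. Sinai, Theory Probab. Appl. \textbf{27} (1982).
\bibitem{BouComGeoLeD90} J.-P. Bouchaud, A. Comtet, A. Georges and P. Le~Doussal, Ann. Phys. (N.Y.) \textbf{201}, 285 (1990).
\bibitem{TexHag09} C. Texier and C. Hagendorf, Europhys. Lett. \textbf{86}, 37011 (2009); arXiv:0902.2698.
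\bibitem{LeD09} P. Le~Doussal, J. Stat. Mech. P07032 (2009); arXiv:0906.0267.
\bibitem{GraTexTou14} A. Grabsch, C. Texier and Y. Tourigny, J. Stat. Phys. \textbf{155}, 237 (2014); arXiv:1310.6519.
\bibitem{GanPopVac09} N. Gantert, S. Popov and M. Vachkovskaia, Electron. J. Probab. \textbf{14}, 569 (2009).
\bibitem{FriLlo60} H.~L. Frisch and S.~P. Lloyd, Phys. Rev. \textbf{120}, 1175 (1960).
\bibitem{Kot76} S. Kotani, Publ. Res. Inst. Math. Sci. \textbf{12}, 447 (1976).
\bibitem{Yaf82} D.~R. Yafaev, Commun. Math. Phys. \textbf{85}, 177 (1982).
\bibitem{Atk64} F.~V. Atkinson, \emph{Discrete and Continuous Boundary Problems}, Academic Press (1964).
\bibitem{BinGolTeu87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press (1987).
\bibitem{Olv74} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press (1974).
\end{thebibliography}

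\end{document}
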